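\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1.1in]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\hb}{\hat\beta}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\BPP}{\mathsf{BPP}}

\title{On the Complexity of Finding Good $\Theta$-estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among the fixed points of iterative hard thresholding there is always one that
satisfies a nearly rate-optimal oracle inequality, whatever the design. It has
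been asked whether such a fixed point can be found efficiently. We show that it
cannot, unless $\NP\subseteq\BPP$, and we determine the cost. For designs with
condition number $\kappa$, the smallest constant in the oracle inequality that a
fixed point found in polynomial time can guarantee is of order $\sqrt\kappa$. The
lower bound allows the thresholding rule and its tuning to be chosen from the
data, places no restriction on the sparsity of the output, and covers all
symmetric monotone penalties. The upper bound is attained by hard, SCAD and MCP
thresholding from a suitable start. For exactly $k$-sparse signals we also find
the sharp constant for all polynomial-time estimators that select at most $sk$
variables. Their best worst-case prediction error is
$(2+o(1))(\kappa/s)\sigma^2k\log p$ when $\kappa\gg s^2$ and $\log k\ll\log p$.
\end{abstract}

\section{Introduction}

Large sparse regression problems are commonly fitted by alternating a gradient
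step with a thresholding rule $\Theta$,
\begin{equation}\label{tisp}
\beta^{(t+1)}=\Theta\bigl(\beta^{(t)}+X^Ty-X^TX\beta^{(t)};\lambda\bigr).
\end{equation}
The fixed points of \eqref{tisp} are called \emph{$\Theta$-estimators}. A
nonconvex rule can have many of them, of very different quality. \citet{She16}
proved two kinds of oracle inequality for these estimators. Under comparison
regularity conditions on $X$, \emph{every} fixed point is accurate. With no
condition at all, \emph{some} fixed point of a hard-type rule is accurate, namely
a global minimizer of the associated objective. That paper leaves open whether an
accurate fixed point can be picked efficiently without any condition.

Behind this lies a basic question about nonconvex shrinkage. Its main theoretical
attraction is that it escapes the eigenvalue conditions needed by the lasso. How
much of this advantage survives in polynomial time, and does the answer depend on
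the rule? Knowing that some local minimum is bad, or that the global minimum is
hard to compute, does not settle the matter, because a good fixed point might be
reached in another way. Hardness results for sparse approximation do not settle
it either, because a fixed point need not be sparse.

We answer the question up to a constant factor. Let $\kappa$ bound the condition
number of $X^TX$. The best fixed point satisfies the oracle inequality with a
constant of order $1$, and an arbitrary one can need a constant of order $\kappa$.
For a fixed point found in polynomial time the right order is $\sqrt\kappa$. No
choice of rule does better, and the usual bounded nonconvex penalties all achieve
it. We then consider exactly sparse signals and arbitrary algorithms, and obtain
the exact trade-off between prediction error and the number of selected variables.
Both lower bounds assume only $\NP\not\subseteq\BPP$. They do not cover estimators
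that are dense and also not fixed points of a shrinkage map; see
Remark~\ref{rem:limits}.

Section~\ref{sec:bg} fixes the notation and the class of estimators.
Section~\ref{sec:main} states the results and compares them with earlier work.
The proofs are in Section~\ref{sec:proofs}.

\section{Background and Notation}\label{sec:bg}

\subsection{Thresholding functions}

A \emph{thresholding function} $\Theta$ is odd, nondecreasing and unbounded, with
$0\le\Theta(t)\le t$ for $t\ge0$. It acts on vectors coordinatewise. Put
$\Theta^{-1}(u)=\sup\{t:\Theta(t)\le u\}$. The \emph{threshold} is
$\lambda=\Theta^{-1}(0)$, and the associated penalty is
$P_\Theta(t)=\int_0^{|t|}(\Theta^{-1}(u)-u)\,du$. We write
$\Theta_H(t;\lambda)=t1_{|t|\ge\lambda}$ and
\[
P_c(t)=\min(\lambda|t|,\lambda^2),
\]
which is subadditive. Penalties of vectors are summed over coordinates. We use
two facts from \citet[Section~2.1 and Lemma~1]{She16}: $\Theta(u)$ minimizes
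$\frac12(t-u)^2+P_\Theta(t)$ over $t$, and $P_\Theta\ge P_{\Theta_H}\ge P_c/2$.
We call $\Theta$ \emph{$B$-bounded} if $P_\Theta\le BP_c$, where $B\ge1$. Hard,
SCAD and MCP thresholding are $B$-bounded for constants $B$. Soft thresholding
is not.

\subsection{$\Theta$-estimators}

Throughout,
\[
y=X\beta^*+\epsilon,\qquad X\in\R^{n\times p},\qquad \epsilon\sim N(0,\sigma^2I).
\]
We write $\|\cdot\|$ for the Euclidean norm, $J(\beta)=\|\beta\|_0$, and
$\ell(\beta)=\frac12\|y-X\beta\|^2$. The design is scaled to have operator norm at
most one, and
\[
\cX_\kappa=\{X:\ \kappa^{-1}I\preceq X^TX\preceq I\}.
\]
The benchmark in the oracle inequalities is
\begin{equation}\label{oracle}
\cO=\min_\beta\bigl\{\|X\beta-X\beta^*\|^2+\sigma^2J(\beta)\log(ep)\bigr\}+\sigma^2 .
\end{equation}
Theorem~4 of \citet{She16} states that, for every design and every $\beta^*$, some
$\Theta_H$-estimator has $\EE\|X\hb-X\beta^*\|^2\le C\cO$, with $C$ an absolute
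constant.

With a scaling parameter $\rho\ge1$, that is, with stepsize $1/\rho^2$, the
fixed-point equation is $\rho\hb=\Theta(\rho\hb+X^T(y-X\hb)/\rho)$. Our lower
bound applies to a larger class, which does not mention $\Theta$ and allows
inexact computation.

\begin{definition}\label{def:sfp}
Fix $\rho_0\ge1$. A vector $\hb$ is a \emph{shrinkage fixed point} if there are
$\rho\in[1,\rho_0]$ and $e\in\R^p$ with $\|e\|\le\sigma$ such that
$z=\rho\hb+X^T(y-X\hb)/\rho+e$ satisfies
\begin{enumerate}
\item[(a)] $\rho\hb_j$ lies between $0$ and $z_j$ for every $j$;
\item[(b)] $|\hb_i|\le|\hb_j|$ whenever $|z_i|<|z_j|$.
\end{enumerate}
\end{definition}

Every $\Theta$-estimator with $\rho\le\rho_0$ is a shrinkage fixed point, even if
$\Theta$ and $\lambda$ depend on the data. More generally, let $\mathcal P$ be any
penalty, separable or not, that is invariant under permutations and sign changes
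and is nondecreasing in each $|\beta_j|$. Any minimizer $\rho\hb$ of
$\frac12\|\cdot-z\|^2+\mathcal P$ satisfies (a) and (b): otherwise moving a
coordinate, or exchanging two magnitudes, would lower the objective. So the class
also contains the fixed points of proximal gradient iterations for SLOPE, for the
trimmed lasso and for a cardinality constraint, with any tuning.

A \emph{procedure} is a randomized algorithm that receives $X$, $y$ and $\sigma$,
and also $k$ in Section~\ref{sec:sparse}. In the lower bounds it runs in time
polynomial in $n+p$ and may read polynomially many bits of each real input. In
the upper bounds we count arithmetic operations and evaluations of $\Theta$ and
$P_\Theta$. Probabilities refer to the noise and to the procedure's own coins.

\section{Main Results}\label{sec:main}

\subsection{A lower bound for every thresholding rule}

\begin{theorem}\label{th:lower}
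Fix $\kappa\ge2$ and $\rho_0\ge1$. Suppose that for every $X\in\cX_\kappa$, every
$\beta^*$ and every $\sigma>0$, a polynomial-time procedure returns, with
probability at least $3/4$, a shrinkage fixed point $\hb$ such that
\[
\|X\hb-X\beta^*\|^2\le\frac{\sqrt\kappa}{144\,\rho_0^2}\,\cO .
\]
Then $\NP\subseteq\BPP$.
\end{theorem}

Since $\kappa$ can be any constant, Markov's inequality gives a negative answer to
the question in the introduction.

\begin{corollary}\label{cor:she}
Unless $\NP\subseteq\BPP$, there are no constants $C,\rho_0$ and no
polynomial-time procedure that, for all designs of operator norm at most one and
all $\beta^*$, returns a $\Theta$-estimator with scaling at most $\rho_0$ and
$\EE\|X\hb-X\beta^*\|^2\le C\cO$. This holds even if the procedure chooses
$\Theta$ and $\lambda$ after seeing the data.
\end{corollary}

\begin{remark}
The proof gives a dichotomy for the whole set of fixed points. For a satisfiable
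Label Cover instance, the signal has a good sparse approximation. For an
unsatisfiable one, every shrinkage fixed point, sparse or dense, has at least
half the squared error of the zero estimator. The mechanism is skewness. A fixed
point can sustain itself only along a weak direction of the design whose
coordinates are asymmetrically distributed. We arrange that all weak directions
are nearly symmetric, unless they encode a solution of the instance.
\end{remark}

\subsection{A matching upper bound}

Let $\lambda=A\sigma\sqrt{\log(ep)}$, let $\Theta$ be $B$-bounded with threshold
$\lambda$, and put $F=\ell+P_\Theta$. Consider the following procedure.
\begin{enumerate}
\item Compute $\check\beta=(X^TX)^{-1}X^Ty$ and
$\tilde\beta=\Theta_H(\check\beta;\lambda\sqrt\kappa)$.
\item Find $m$ minimizing the convex function
$\ell(m)+B\lambda\|m-\tilde\beta\|_1$ to within $\sigma^2$.
\item Run \eqref{tisp} from whichever of $m$ and $\check\beta$ has the smaller
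value of $F$. Stop at the first $t$ with
$F(\beta^{(t)})-F(\beta^{(t+1)})\le\sigma^2/2$, and return $\hb=\beta^{(t+1)}$.
\end{enumerate}

\begin{theorem}\label{th:upper}
Let $X\in\cX_\kappa$, and let $A$ be a sufficiently large absolute constant.
Step~3 stops after $O(Bp\log(ep))$ iterations. Its output satisfies
$\hb=\Theta(\hb+X^T(y-X\hb)+e)$ with $\|e\|\le\sigma$. With probability at least
$1-(ep)^{-2}$,
\[
\|X\hb-X\beta^*\|^2\le CB\sqrt\kappa\,\cO,
\]
where $C$ is an absolute constant.
\end{theorem}

\begin{remark}
The starting point and the boundedness of the penalty both matter. Take
$X=\mathrm{diag}(\kappa^{-1/2},1,\dots,1)$ and
$\beta^*=(\kappa\lambda/2,0,\dots,0)^T$. With high probability
$\|X^Ty\|_\infty<\lambda$. Then zero is a fixed point of every rule with threshold
$\lambda$, and it is the only fixed point of soft thresholding. Its error is
$\kappa\lambda^2/4\gtrsim\kappa\,\cO$. At the usual threshold level, nonconvexity
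therefore improves the constant from $\kappa$ to $\sqrt\kappa$. By
Theorem~\ref{th:lower}, no further improvement in order is available in
polynomial time.
\end{remark}

\subsection{Exactly sparse signals and arbitrary algorithms}\label{sec:sparse}

The signal in the proof of Theorem~\ref{th:lower} is only approximately sparse,
which the benchmark \eqref{oracle} allows. We now assume $J(\beta^*)\le k$. The
estimator need not be a fixed point, but it may select at most $sk$ variables. We
use the customary column normalization,
\[
\cY_\kappa=\{X:\ \max_j\|x_j\|\le1,\ X^TX\succeq\kappa^{-1}I\}.
\]
Best subset selection has $s=1$ and error $O(\sigma^2k\log(ep))$ for every design.

\begin{theorem}\label{th:sparse}
{\rm(i)} Fix $\kappa>1$, $s\ge1$ and $\delta\in(0,1)$. Suppose that for every
$X\in\cY_\kappa$, every $\sigma>0$ and every $\beta^*$ with
$J(\beta^*)\le k\le p^\delta$, a polynomial-time procedure returns, with
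probability at least $3/4$, a vector $\hb$ with $J(\hb)\le sk$ and
\[
\|X\hb-X\beta^*\|^2\le(2-\delta)\,\frac{\kappa-1}{s}\,\sigma^2k\log p .
\]
Then $\NP\subseteq\BPP$.

{\rm(ii)} There is a polynomial-time procedure with the following property. For
$X\in\cY_\kappa$, $J(\beta^*)\le k\le p$ and any integer $sk\ge k$, it returns
$\hb$ with $J(\hb)\le sk$ such that, with probability at least $3/4$,
\[
\|X\hb-X\beta^*\|\le
\sigma\sqrt{\frac{2\kappa k}{s}}\Bigl(\sqrt{\log(40p)}+\sqrt{\log(40k)}\Bigr)
+C\kappa^{1/4}\sigma\sqrt{k\log(ep)} .
\]
\end{theorem}

For $\kappa\ge2$ the two parts have the same order $(\kappa/s)\sigma^2k\log p$
throughout $1\le s\le\sqrt\kappa$. Their constants also agree when we let
$p\to\infty$, and then $\delta\to0$ and $\kappa/s^2\to\infty$. In particular, an
efficient estimator that selects $k$ variables loses a factor of order $\kappa$
against best subset selection.

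\begin{remark}\label{rem:limits}
Three restrictions should be noted. First, $\kappa$ is a constant in the lower
bounds, though an arbitrary one. Second, Theorem~\ref{th:lower} needs bounded
scaling. As $\rho\to\infty$, least squares on essentially any support becomes a
$\Theta_H$-estimator, and our argument no longer applies. Third, we do not prove
NP-hardness for completely unrestricted estimators. On our instances an estimator
tailored to the construction can output the mean directly, and there are general
obstacles to basing such a result on $\NP$ \citep{ABX08}.
\end{remark}

We close this section by comparing the results with earlier work.

(i) \citet{ZWJ14} proved, assuming $\NP\not\subset\mathsf{P}/\mathrm{poly}$, that
the restricted eigenvalue must appear in the error of efficient estimators with
$k$-sparse output. Their bound has $k^{1-\delta}$ in place of $k$, so it separates
such estimators from best subset selection only when that eigenvalue is
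polynomially small. \citet{FKT15} allowed larger supports under stronger
assumptions, without relating the loss to conditioning. Theorem~\ref{th:sparse}
holds for every fixed $\kappa$, allows larger supports, needs no advice, and has
the sharp constant.

(ii) \citet{ZWJ17} showed that coordinate-separable penalties have bad local
minima and that certain descent methods end up in them. \citet{Chen17} showed that
concave penalized objectives are NP-hard to minimize. Theorem~\ref{th:lower}
excludes every efficient way of choosing among the fixed points.

(iii) For the optimization problem of matching the best $k$-sparse loss,
$O(\kappa k)$ variables suffice \citep{LB20,AS21}. \citet{LMW26} recently showed
that the exponent of $\kappa$ is optimal under the Small-Set Expansion Hypothesis.
The constant response in our first reduction resembles theirs. Our results concern
statistical error, and Theorem~\ref{th:lower} does not limit the support.

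(iv) For unrestricted estimators, \citet{BDT24} and \citet{KKMR24} obtained a gap
between $k$ and $k^2$ samples from an average-case conjecture on sparse principal
components. These results are not comparable with ours.

(v) Our upper bounds combine known devices: thresholded least squares
\citep{PM24}, a convex second stage \citep{Zhang10}, and Maurey's sparsification
\citep{Pisier81}. The first reduction uses the linear encoding of smooth Label
Cover due to \citet{GRSW16}, in the form given by \citet{BRS17}, together with
biased long codes \citep{DS05}. The second hides a witness in the noise by the
mixture argument familiar from sparse detection \citep{Ingster97}.

\section{Proofs}\label{sec:proofs}

A \emph{Label Cover} instance consists of a regular graph $(V,E)$ and, for each
edge $f=(v,w)$, maps $\pi_{fv},\pi_{fw}:[R]\to[R']$. A labeling $a:V\to[R]$
satisfies $f$ if $\pi_{fv}(a(v))=\pi_{fw}(a(w))$. We quote the following result.

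\begin{lemma}[\citealp{GRSW16}; see Section~2 of \citealp{BRS17}]\label{lem:lc}
For all $\zeta,\gamma>0$ there are integers $R,R'$, and an integer $D$ depending
on $\zeta$ only, such that it is NP-hard to distinguish \emph{yes-instances}, in
which some labeling satisfies every edge, from \emph{no-instances}, in which every
labeling satisfies less than a $\zeta$ fraction of the edges. Moreover, the
instances have the following properties.
\begin{enumerate}
\item For each $v$ and each pair $a\ne a'$, at most a $\gamma$ fraction of the
edges $f$ at $v$ have $\pi_{fv}(a)=\pi_{fv}(a')$.
\item Every fibre $\pi_{fv}^{-1}(i)$ has at most $D$ elements.
\item Every set of $\eta|V|$ vertices contains at least $(\eta^2/2)|E|$ edges.
\end{enumerate}
\end{lemma}

Small instances can be solved by enumeration, so we let $|V|\to\infty$ with all
other parameters fixed. Gaussian variables can be sampled to polynomially many
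bits with exponentially small error in total variation, and we ignore this error.

For $\alpha=(\alpha_v)_{v\in V}$ with $\alpha_v\in\R^R$, let
$\pi_{fv}\alpha_v\in\R^{R'}$ be the vector of the sums of $\alpha_v$ over the
fibres of $\pi_{fv}$. Define the subspace
\[
\cH=\{\alpha:\ \pi_{fv}\alpha_v=\pi_{fw}\alpha_w\text{ for all }f=(v,w)\in E\}.
\]
If $a$ satisfies every edge, its \emph{indicator}, whose $v$th block is the
$a(v)$th standard basis vector, lies in $\cH$. The next lemma is the converse
statement contained in the analysis of \citet{GRSW16} and \citet{BRS17}.

\begin{lemma}\label{lem:infl}
For all $\theta,L,\eta>0$ there are $\zeta,\gamma>0$ such that, in a no-instance,
every $\alpha\in\cH$ has at most $\eta|V|$ vertices $v$ with both
$\|\alpha_v\|_\infty\ge\theta$ and $\|\alpha_v\|\le L$.
\end{lemma}

\subsection{Proof of Theorem \ref{th:lower}}

Let $N=\lceil\rho_0^2\sqrt\kappa\,\rceil\ge2$ and $\eta=1/(1000\kappa)$. The
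\emph{core} coordinates are the pairs $(v,\omega)\in V\times[N]^R$. There are
$p_0=|V|N^R$ of them, and we put $k=p_0/N$. For $\alpha\in\cH$ define
\[
g^\alpha(v,\omega)=\sum_{a=1}^R\alpha_v(a)\Bigl(1_{\omega_a=1}-\frac1N\Bigr),
\qquad \cK=\{g^\alpha:\alpha\in\cH\}\subset\R^{p_0}.
\]
The subspace $\cK$ is orthogonal to the all-ones vector $\one$. In a no-instance
its elements are nearly symmetric in the following sense.

\begin{lemma}\label{lem:sym}
There are $\zeta,\gamma>0$, depending only on $N$ and $\eta$, such that in a
no-instance every $g\in\cK$ satisfies
\[
\Bigl|\sum_jg_j1_{|g_j|<1}\Bigr|\le\eta\,(2p_0+\|g\|^2).
\]
\end{lemma}

Take $\zeta$ and $\gamma$ from this lemma, and let $\Pi$ be the orthogonal
projection onto $\cK$. Append $q=p_0^6$ \emph{padding} coordinates, so that
$p=p_0+q$, and set
\[
X_0=I-(1-\kappa^{-1/2})\Pi,\quad X=X_0\oplus I_q,\quad \sigma=1,\quad
b=\frac{\sqrt{\log q}}{4\rho_0^2},\quad \beta^*=(b\one,0).
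\]
Then $X_0\one=\one$ and $X_0^TX_0=I-(1-\kappa^{-1})\Pi$, so $X\in\cX_\kappa$. All
of this can be computed in polynomial time. We draw $\epsilon$, run the procedure,
and evaluate $\mathrm{Err}=\|X\hb-X\beta^*\|^2$. We will show that
$\mathrm{Err}\le p_0b^2/4$ with probability at least $3/4$ in a yes-instance, and
that $\mathrm{Err}>p_0b^2/2$ with probability at least $3/4-o(1)$ in a
no-instance. This gives $\NP\subseteq\BPP$.

\medskip\noindent\emph{Yes-instances.}
Let $a$ satisfy every edge, and let $\alpha$ be its indicator. Let $\beta^\circ$
equal $b\one+bNg^\alpha$ on the core and zero on the padding. Its core entries are
$bN1_{\omega_{a(v)}=1}$, so $J(\beta^\circ)=k$. Also $\|g^\alpha\|^2\le k$, and
hence
\[
\|X\beta^\circ-X\beta^*\|^2\le kb^2N^2/\kappa\le4\rho_0^4kb^2 .
\]
For large instances, $k\log(ep)+1\le2k\log q=32\rho_0^4kb^2$. Thus
$\cO\le36\rho_0^4kb^2$, and the assumed guarantee gives
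$\mathrm{Err}\le\rho_0^2\sqrt\kappa\,kb^2/4\le p_0b^2/4$.

\medskip\noindent\emph{No-instances.}
A subscript $0$ denotes restriction to the core. Let $\mathcal A$ be the set of
padding coordinates with $|\epsilon_i|>\sqrt{\log q}+\rho_0$. Its size is binomial
with mean $q^{1/2-o(1)}=p_0^{3-o(1)}$. Since also $b\to\infty$, with probability
$1-o(1)$ we have
\begin{equation}\label{event}
|\mathcal A|\ge p_0^2,\qquad \|\epsilon_0\|+\rho_0\le\eta b\sqrt{p_0}.
\end{equation}
It suffices to show that, on this event, no shrinkage fixed point has
$\mathrm{Err}\le p_0b^2/2$. Suppose that $\hb$ is such a point, with $\rho$, $e$
and $z$ as in Definition~\ref{def:sfp}.

\smallskip\noindent\emph{Step 1: the rule must have a dead zone.}
Put $w=X^T(y-X\hb)+\rho e$ and $u=\hb+w$, so that $z=\rho\hb+w/\rho$. Property (a)
gives $\hb_jw_j\ge0$. Therefore
\begin{equation}\label{between}
\hb_j\text{ lies between $0$ and }u_j,\qquad |u_j|/\rho\le|z_j|\le\rho|u_j| .
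\end{equation}
On the padding, $u_i=\epsilon_i+\rho e_i$. So $|z_i|>\sqrt{\log q}/\rho$ for
$i\in\mathcal A$. If a core coordinate has $|u_j|\le4b$, then
$|z_j|\le\rho\sqrt{\log q}/\rho_0^2\le\sqrt{\log q}/\rho$. Property (b) then gives
$|\hb_j|\le|\hb_i|$ for every $i\in\mathcal A$. Since
$\sum_{i\in\mathcal A}\hb_i^2\le\mathrm{Err}\le p_0b^2$, we conclude from
\eqref{event} that, on the core,
\begin{equation}\label{dead}
|u_j|\le4b\quad\Longrightarrow\quad|\hb_j|\le b/\sqrt{p_0}.
\end{equation}

\smallskip\noindent\emph{Step 2: the component in $\cK$ is small.}
On the core,
\[
u_0=b\one+h+r,\qquad h=(1-\kappa^{-1})\Pi\hb_0\in\cK,\qquad
r=X_0\epsilon_0+\rho e_0,
\]
and $\|r\|\le\eta b\sqrt{p_0}$ by \eqref{event}. We claim that every core
coordinate satisfies
\begin{equation}\label{pointwise}
h_j\hb_j\le(h_j^2+bh_j)1_{|h_j|\ge2b}+(|h_j|+8b)|r_j|+2b^2/\sqrt{p_0}.
\end{equation}
There are three cases.
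\begin{itemize}
\item If $|h_j|\ge2b$, then $h_j^2+bh_j\ge0$, and \eqref{between} gives
$h_j\hb_j\le(h_ju_j)_+\le h_j^2+bh_j+|h_jr_j|$.
\item If $|h_j|<2b$ and $|r_j|>b$, then $|\hb_j|\le|u_j|\le4|r_j|$, so
$h_j\hb_j\le8b|r_j|$.
\item If $|h_j|<2b$ and $|r_j|\le b$, then $|u_j|\le4b$, and \eqref{dead} gives
$h_j\hb_j\le2b^2/\sqrt{p_0}$.
\end{itemize}
Now sum \eqref{pointwise} over the core. The left side becomes
\[
\langle h,\hb_0\rangle=\frac{\|h\|^2}{1-\kappa^{-1}}\ge(1+\kappa^{-1})\|h\|^2 .
\]
For the right side, use $\sum_jh_j=0$ and apply Lemma~\ref{lem:sym} to $h/(2b)$:
\[
b\sum_jh_j1_{|h_j|\ge2b}=-b\sum_jh_j1_{|h_j|<2b}\le4\eta p_0b^2+\frac\eta2\|h\|^2 .
\]
For large $p_0$, the remaining terms total at most
\[
\|h\|\|r\|+8b\sqrt{p_0}\,\|r\|+2b^2\sqrt{p_0}\le\frac\eta2\|h\|^2+10\eta p_0b^2 .
\]
Hence $\|h\|^2/\kappa\le\eta\|h\|^2+14\eta p_0b^2$. By the choice of $\eta$, this
gives $\|h\|\le b\sqrt{p_0}/8$.

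\smallskip\noindent\emph{Step 3: the estimator is small.}
If $|u_j|>4b$, then $|h_j+r_j|>3b$, and so
$|\hb_j|\le|u_j|\le\frac43|h_j+r_j|$. Together with \eqref{dead}, this gives
\[
\|\hb_0\|\le b+\tfrac43(\|h\|+\|r\|)\le b\sqrt{p_0}/4
\]
for large $p_0$. Since $X_0$ has operator norm at most one,
\[
\mathrm{Err}\ge\|X_0\hb_0-b\one\|^2\ge\tfrac9{16}\,p_0b^2 ,
\]
a contradiction. \qed

\subsection{Proof of Theorem \ref{th:upper}}

The iterate $\beta^{(t+1)}$ minimizes
$F(\beta)+\frac12(\beta-\beta^{(t)})^T(I-X^TX)(\beta-\beta^{(t)})$. With
$d=\beta^{(t)}-\beta^{(t+1)}$, this gives
\[
F(\beta^{(t)})-F(\beta^{(t+1)})\ge\tfrac12d^T(I-X^TX)d\ge\tfrac12\|(I-X^TX)d\|^2 .
\]
The output therefore satisfies the stated equation with $e=(I-X^TX)d$ and
$\|e\|\le\sigma$. Moreover $F\ge\ell(\check\beta)$ everywhere, and
$F(\beta^{(0)})\le\ell(\check\beta)+Bp\lambda^2$. So there are at most
$2Bp\lambda^2/\sigma^2+1$ iterations.

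Let $\Pi_S$ be the projection onto the span of the columns indexed by $S$, and let
$\mathcal E$ be the event that
\[
\|\Pi_S\epsilon\|^2\le\lambda^2|S|/64\ \text{ for all }S\subset[p],\qquad
\|\check\beta-\beta^*\|_\infty\le\lambda\sqrt\kappa/4 .
\]
We have $\mathbb P(\chi^2_j>aj)\le2^{j/2}e^{-aj/4}$, there are at most $p^j$ sets
of size $j$, and each coordinate of $\check\beta-\beta^*$ is Gaussian with
variance at most $\kappa\sigma^2$. A union bound gives
$\mathbb P(\mathcal E)\ge1-(ep)^{-2}$ for large $A$. We work on $\mathcal E$ and
use the following variant of Lemma~4 of \citet{She16}.

\begin{lemma}\label{lem:noise}
On $\mathcal E$, every $\Delta\in\R^p$ satisfies
$\langle\epsilon,X\Delta\rangle\le\frac1{16}\|X\Delta\|^2+\frac5{16}P_c(\Delta)$.
\end{lemma}

Fix any $\beta$. Put $W=\|X\beta-X\beta^*\|^2+\lambda^2J(\beta)$ and
$T=\lambda\sqrt\kappa$. Let $U$ consist of the support of $\beta$ and the
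coordinates with $|\beta_j^*-\beta_j|>T/4$. Since
$\|\beta^*-\beta\|^2\le\kappa\|X\beta-X\beta^*\|^2$, we have
$|U|\le16W/\lambda^2$. Outside $U$ we have $|\check\beta_j|\le T/2$, so
$\tilde\beta_j=\beta_j=0$. On $U$ we have
$|\tilde\beta_j-\beta_j|\le\frac54T+|\beta_j^*-\beta_j|$. Consequently
\[
\lambda\|\tilde\beta-\beta\|_1\le\tfrac54\lambda T|U|+\lambda\sqrt{|U|\kappa W}
\le24\sqrt\kappa\,W .
\]
Subadditivity gives
$P_\Theta(m)\le B\lambda\|m-\tilde\beta\|_1+B\lambda^2|U|$. By the descent
property and the definition of $m$,
\[
\ell(\hb)+\tfrac12P_c(\hb)\le F(\hb)\le F(m)
\le\ell(\beta)+40B\sqrt\kappa\,W+\sigma^2 .
\]
Write $\mathrm{Err}=\|X\hb-X\beta^*\|^2$ and $\Delta=\hb-\beta$. Then
\[
\ell(\hb)-\ell(\beta)=\tfrac12\mathrm{Err}-\tfrac12\|X\beta-X\beta^*\|^2
-\langle\epsilon,X\Delta\rangle .
\]
Apply Lemma~\ref{lem:noise}, together with
$\|X\Delta\|^2\le2\,\mathrm{Err}+2\|X\beta-X\beta^*\|^2$ and
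$P_c(\Delta)\le P_c(\hb)+\lambda^2J(\beta)$. The result is
$\frac38\mathrm{Err}\le41B\sqrt\kappa\,W+\sigma^2$. Minimizing over $\beta$
completes the proof. \qed

\subsection{Proof of Theorem \ref{th:sparse}}

\noindent\emph{Part (i).}
Choose $\tau\in(0,1/3)$ so small that
\begin{equation}\label{tau}
\Bigl(1-\frac\delta2\Bigr)\frac{1+\tau}{1-\tau}<(1-3\tau)^3 .
\end{equation}
Take a Label Cover instance of degree $d$, and let $k=|V|$. Orient the edges
arbitrarily and write $\mu_v=\sum_a\alpha_v(a)$. Define a linear map $\Phi$ and a
vector $\phi$ by
\begin{align*}
\Phi\alpha&=\Bigl(\sqrt\tau\sum_v\mu_v,\ \ \sqrt\tau\,(\mu_v)_{v\in V},\ \
\sqrt{\tfrac{1-2\tau}d}\,(\pi_{fv}\alpha_v-\pi_{fw}\alpha_w)_{f=(v,w)\in E}\Bigr),\\
\phi&=(\sqrt\tau\,k,\ \sqrt\tau\,\one,\ 0).
\end{align*}
The columns $\Phi_{v,a}$ have unit norm. The indicator $\alpha$ of any satisfying
labeling has $\Phi\alpha=\phi$.

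\begin{lemma}\label{lem:lists}
There is $\zeta>0$, depending only on $s$ and $\tau$, such that in every large
no-instance, $J(\alpha)\le sk$ implies $\|\Phi\alpha-\phi\|^2\ge(1-3\tau)^3k/s$.
\end{lemma}

We need a design of full column rank. Adding an identity block provides one, but
the mean of that block depends on the unknown labeling, so the reduction cannot
generate it. Replicating the columns hides this block in the noise.

\begin{lemma}\label{lem:mix}
Let $\nu^2=2(1-\tau)\log M$. Let $\xi\in\R^M$ equal $\nu$ at one uniformly random
coordinate and zero elsewhere, and let $Z\sim N(0,I_M)$ be independent of $\xi$.
The total variation distance between the laws of $\xi+Z$ and $Z$ is at most
$2M^{-\tau^3/2}$.
\end{lemma}

Let $M=k^c$ for an integer $c\ge\max(4/\tau^3,1/\delta)$. Index the columns of the
design by $(v,a,i)\in V\times[R]\times[M]$, and set
\[
X=\begin{pmatrix}\sqrt{1-\kappa^{-1}}\;[\Phi_{v,a}]_{(v,a,i)}\\[2pt]
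\kappa^{-1/2}I_p\end{pmatrix},\qquad
y=\begin{pmatrix}\sqrt{1-\kappa^{-1}}\;b\phi\\[2pt]0\end{pmatrix}+\epsilon,
\]
where $\sigma=1$ and $b^2=2(1-\tau)\kappa\log M$. Then $X\in\cY_\kappa$,
$p=kRM$ and $k\le p^\delta$. For large $k$ we also have
$\log p\le(1+\tau)\log M$.

Run the procedure, within its time bound, on $(X,y,1,k)$. Put
$\hat\alpha_v(a)=b^{-1}\sum_i\hb_{v,a,i}$. Accept if
\[
J(\hb)\le sk\quad\text{and}\quad\|\Phi\hat\alpha-\phi\|^2<(1-3\tau)^3k/s .
\]
Since $J(\hat\alpha)\le J(\hb)$, Lemma~\ref{lem:lists} shows that a no-instance is
never accepted.

In a yes-instance, fix a satisfying labeling $a$ and draw independent uniform
indices $i_v\in[M]$. Let $\beta^*$ equal $b$ at the $k$ coordinates $(v,a(v),i_v)$
and zero elsewhere, and let $y'=X\beta^*+\epsilon$. The upper blocks of $y$ and
$y'$ have the same mean. The lower blocks differ in $k$ independent groups of $M$
coordinates, each as in Lemma~\ref{lem:mix}. So the laws of $y$ and $y'$ are within
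$2kM^{-\tau^3/2}\le2/k$ in total variation.

On the input $y'$ the guarantee applies for each value of $(i_v)$. With
probability at least $3/4$ it gives $J(\hb)\le sk$ and
\[
(1-\kappa^{-1})b^2\|\Phi\hat\alpha-\phi\|^2\le\|X\hb-X\beta^*\|^2
\le(2-\delta)(\kappa-1)\frac ks\log p .
\]
By \eqref{tau}, this implies acceptance, with constant slack in the inequality
tested. Acceptance depends only on the input and the coins of the procedure. The
actual input $y$ is therefore accepted with probability at least $3/4-2/k$, which
proves (i).

\medskip\noindent\emph{Part (ii).}
Put $t_1=\sigma\sqrt{2\kappa\log(40p)}$, $t_2=\sigma\sqrt{2\kappa\log(40k)}$ and
$t=t_1+t_2$. Let $\check\beta$ be the least squares estimator and
$S=\{j:|\check\beta_j|>t_1\}$. If $|S|>k$, return zero. Otherwise find $m$
minimizing $\ell$, to within $\sigma^2$, subject to
$\|m_{S^c}\|_1\le(k-|S|)t$.

Let $S^*$ be the support of $\beta^*$. Each of the following four events has
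probability at least $19/20$:
\begin{gather*}
\|\check\beta-\beta^*\|_\infty\le t_1,\qquad
\|(\check\beta-\beta^*)_{S^*}\|_\infty\le t_2,\\
\|\Pi_{S^*}\epsilon\|^2\le20\sigma^2k,\qquad
\|X^T(I-\Pi_{S^*})\epsilon\|_\infty\le t_1/\sqrt\kappa .
\end{gather*}
On their intersection, $S\subset S^*$ and $|\beta_j^*|\le t$ for $j\notin S$, so
$\beta^*$ is feasible. The vector $\Delta=m-\beta^*$ has $\ell_1$ norm at most
$kt$ outside $S^*$. Hence
\[
\tfrac12\|X\Delta\|^2\le\langle\epsilon,X\Delta\rangle+\sigma^2
\le\sqrt{20k}\,\sigma\|X\Delta\|+ktt_1/\sqrt\kappa+\sigma^2 ,
\]
which gives $\|X\Delta\|^2\le C\sqrt\kappa\,\sigma^2k\log(ep)$.

If $m_{S^c}=0$, return $m$. Otherwise $|S|<k$, and we sparsify. Draw $sk-|S|$
indices from $S^c$ independently, with probabilities proportional to $|m_j|$.
Replace $m_{S^c}$ by the resulting unbiased empirical average. The new vector
$\hb$ has at most $sk$ nonzero entries. Since the columns have norm at most one,
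\[
\EE\|X\hb-Xm\|^2\le\frac{(k-|S|)^2t^2}{sk-|S|}\le\frac{kt^2}s ,
\]
where the expectation is over the draws. The method of conditional expectations
finds an outcome meeting this bound in polynomial time. The triangle inequality
proves (ii). \qed

\subsection{Proofs of Lemmas}

\subsubsection{Proof of Lemma \ref{lem:infl}}
Put $L_1=16L^2/\theta^2$. Choose $\zeta=\eta^2/(4L_1^2)$, which determines $D$,
and then choose $\gamma=\eta^2/(4D^4L_1^2)$. Suppose that the set $V_0$ of
vertices in the statement has more than $\eta|V|$ elements. For $v\in V_0$ let
\[
A_v=\{a:|\alpha_v(a)|\ge\theta/4\},\qquad
A_v'=\{a:|\alpha_v(a)|\ge\theta/(4D)\}.
\]
Then $1\le|A_v|\le L_1$ and $|A_v'|\le D^2L_1$. At least $\eta^2|E|/2$ edges lie
inside $V_0$. By property~1 and regularity, at most
$\gamma D^4L_1^2|E|=\eta^2|E|/4$ edges $f$ have an endpoint $v\in V_0$ at which
$\pi_{fv}$ is not injective on $A_v'$. Discard these edges.

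Let $f=(v,w)$ be a remaining edge inside $V_0$. Take $a$ with
$|\alpha_v(a)|\ge\theta$, and let $i=\pi_{fv}(a)$. The other labels in the same
fibre lie outside $A_v'$, so $|(\pi_{fv}\alpha_v)_i|\ge3\theta/4$. The same bound
holds for $(\pi_{fw}\alpha_w)_i$, because $\alpha\in\cH$. The fibre of $i$ at $w$
contains at most one label of $A_w'$, and the labels outside $A_w'$ contribute at
most $\theta/4$. So this fibre contains a label of $A_w$.

Label each $v\in V_0$ independently and uniformly from $A_v$. Every remaining edge
inside $V_0$ is satisfied with probability at least $L_1^{-2}$. Some labeling
therefore satisfies a $\zeta$ fraction of all edges, a contradiction. \qed

\subsubsection{Proof of Lemma \ref{lem:sym}}
Write $g=g^\alpha$ and $\chi(x)=x1_{|x|<1}$. Fix $v$, and let $\omega$ be uniform.
Then $G_v=g(v,\omega)=\sum_a\alpha_v(a)\xi_a$, where the $\xi_a$ are independent,
centered and bounded by one, with a common variance of at least $1/(2N)$. Let
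$S_v^2=\EE G_v^2$ and $\theta=\eta^2/4$.
\begin{itemize}
\item If $S_v\le\eta$, then $|\EE\chi(G_v)|\le\EE|G_v|\le\eta$.
\item If $S_v^2\ge1/\eta$, then $|\EE\chi(G_v)|\le1\le\eta S_v^2$.
\item If $S_v>\eta$ and $\|\alpha_v\|_\infty<\theta$, the Berry--Esseen theorem
bounds the Kolmogorov distance from $G_v$ to $N(0,S_v^2)$ by
$S_v^{-3}\sum_a\EE|\alpha_v(a)\xi_a|^3\le\theta/S_v\le\eta/4$. The function $\chi$
is odd and has total variation $4$, so $|\EE\chi(G_v)|\le\eta$.
\end{itemize}
Every other vertex has $\|\alpha_v\|_\infty\ge\theta$ and
$\|\alpha_v\|\le\sqrt{2N/\eta}$. By Lemma~\ref{lem:infl}, for suitable $\zeta$ and
$\gamma$ there are at most $\eta|V|$ such vertices, and each has
$|\EE\chi(G_v)|\le1$. Summing over $v$ gives
\[
\sum_v|\EE\chi(G_v)|\le2\eta|V|+\eta\sum_vS_v^2 .
\]
Multiplying by $N^R$ proves the lemma. \qed

\subsubsection{Proof of Lemma \ref{lem:noise}}
Let $S=\{j:|\Delta_j|>\lambda\}$ and
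$Q=P_c(\Delta)=\lambda^2|S|+\lambda\|\Delta_{S^c}\|_1$. On $\mathcal E$ we have
$\|X^T\epsilon\|_\infty\le\lambda/8$, so
$\langle\epsilon,X\Delta_{S^c}\rangle\le Q/8$. Also
$\|X\Delta_{S^c}\|^2\le\|\Delta_{S^c}\|^2\le Q$, and therefore
\[
\langle\epsilon,X\Delta_S\rangle\le\|\Pi_S\epsilon\|\,\|X\Delta_S\|
\le\tfrac18\sqrt Q\,\bigl(\|X\Delta\|+\sqrt Q\bigr)
\le\tfrac1{16}\|X\Delta\|^2+\tfrac3{16}Q .
\]
Adding the two bounds proves the lemma. \qed

\subsubsection{Proof of Lemma \ref{lem:lists}}
We may assume that $\|\Phi\alpha-\phi\|^2\le k$. Then
\begin{equation}\label{mass}
\Bigl|\sum_v\mu_v-k\Bigr|\le\sqrt{k/\tau},\qquad \sum_v(\mu_v-1)^2\le k/\tau .
\end{equation}
Put $n_v=J(\alpha_v)$, $L=4s/\tau^4$ and $\zeta=\tau^4/(2L^2)$. Call an edge
\emph{bad} if one of its endpoints has $n_v>L$, or if the supports of $\alpha$ at
its two endpoints have intersecting images in $[R']$.

Edges of the first kind make up a fraction at most $2s/L=\tau^4/2$. Now label each
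vertex uniformly from its support, whenever that support is nonempty. Each of the
other bad edges is satisfied with probability at least $L^{-2}$, so these make up
a fraction at most $\zeta L^2=\tau^4/2$.

Let $V_1$ be the set of vertices at which at most a $\tau$ fraction of the edges
are bad. By Markov's inequality, at most $\tau^3k$ vertices lie outside $V_1$. By
\eqref{mass} and Cauchy--Schwarz,
\[
\sum_{v\notin V_1}\mu_v\le\tau^3k+\sqrt{\tau^3k}\sqrt{k/\tau}\le2\tau k .
\]
Hence $\sum_{v\in V_1}\mu_v\ge(1-3\tau)k$ once $k\ge\tau^{-3}$.

On an edge that is not bad, the two projected vectors have disjoint supports.
Moreover $\|\pi_{fv}\alpha_v\|^2\ge\mu_v^2/n_v$, with the convention $0/0=0$,
because this vector has at most $n_v$ nonzero entries and they sum to $\mu_v$.
Therefore
\[
\|\Phi\alpha-\phi\|^2\ge(1-2\tau)(1-\tau)\sum_{v\in V_1}\frac{\mu_v^2}{n_v}
\ge(1-3\tau)\,\frac{(1-3\tau)^2k^2}{sk},
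\]
where the last step uses Cauchy--Schwarz and $\sum_vn_v\le sk$. \qed

\subsubsection{Proof of Lemma \ref{lem:mix}}
The likelihood ratio is $\bar Y=M^{-1}\sum_iY_i$, where
$Y_i=\exp(\nu Z_i-\nu^2/2)$. With $r=1+\tau$,
\[
\EE Y_1^r=\exp\{r(r-1)\nu^2/2\}=M^{\tau-\tau^3}.
\]
The inequality of \citet{vBE65} states that
$\EE|\sum_i\xi_i|^r\le2\sum_i\EE|\xi_i|^r$ for independent centered $\xi_i$ and
$1\le r\le2$. Since $|Y_1-1|^r\le Y_1^r+1$, it gives
\[
\EE|\bar Y-1|^r\le2M^{-\tau}\bigl(M^{\tau-\tau^3}+1\bigr)\le4M^{-\tau^3}.
\]
The total variation distance equals $\frac12\EE|\bar Y-1|$, which is at most
$\frac12(4M^{-\tau^3})^{1/r}\le2M^{-\tau^3/2}$. \qed

\begin{thebibliography}{99}\small
\bibitem[Applebaum et~al.(2008)]{ABX08}
Applebaum, B., Barak, B. and Xiao, D. (2008). On basing lower-bounds for learning
on worst-case assumptions. \emph{Proc. FOCS}, 211--220.

\bibitem[Axiotis and Sviridenko(2021)]{AS21}
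Axiotis, K. and Sviridenko, M. (2021). Sparse convex optimization via adaptively
regularized hard thresholding. \emph{J. Mach. Learn. Res.} 22.

\bibitem[von Bahr and Esseen(1965)]{vBE65}
von Bahr, B. and Esseen, C.-G. (1965). Inequalities for the $r$th absolute moment
of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.} 36,
299--303.

\bibitem[Bri\"et et~al.(2017)]{BRS17}
Bri\"et, J., Regev, O. and Saket, R. (2017). Tight hardness of the non-commutative
Grothendieck problem. \emph{Theory of Computing} 13(15).

\bibitem[Buhai et~al.(2024)]{BDT24}
Buhai, R.-D., Ding, J. and Tiegel, S. (2024). Computational-statistical gaps for
improper learning in sparse linear regression. arXiv:2402.14103.

\bibitem[Chen et~al.(2017)]{Chen17}
Chen, Y., Ge, D., Wang, M., Wang, Z., Ye, Y. and Yin, H. (2017). Strong
NP-hardness for sparse optimization with concave penalty functions.
\emph{Proc. ICML}.

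\bibitem[Dinur and Safra(2005)]{DS05}
Dinur, I. and Safra, S. (2005). On the hardness of approximating minimum vertex
cover. \emph{Ann. of Math.} 162, 439--485.

\bibitem[Foster et~al.(2015)]{FKT15}
Foster, D., Karloff, H. and Thaler, J. (2015). Variable selection is hard.
\emph{Proc. COLT}. arXiv:1412.4832.

\bibitem[Guruswami et~al.(2016)]{GRSW16}
Guruswami, V., Raghavendra, P., Saket, R. and Wu, Y. (2016). Bypassing UGC from
some optimal geometric inapproximability results. \emph{ACM Trans. Algorithms}
12(1).

\bibitem[Ingster(1997)]{Ingster97}
Ingster, Yu.~I. (1997). Some problems of hypothesis testing leading to infinitely
divisible distributions. \emph{Math. Methods Statist.} 6, 47--69.

\bibitem[Kelner et~al.(2024)]{KKMR24}
Kelner, J., Koehler, F., Meka, R. and Rohatgi, D. (2024). Lasso with latents:
efficient estimation, covariate rescaling, and computational-statistical gaps.
arXiv:2402.15409.

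\bibitem[Lin et~al.(2026)]{LMW26}
Lin, H., Mirrokni, V. and Woodruff, D.~P. (2026). The condition-number barrier in
sparse least squares. arXiv:2608.02588.

\bibitem[Liu and Barber(2020)]{LB20}
Liu, H. and Barber, R.~F. (2020). Between hard and soft thresholding: optimal
iterative thresholding algorithms. \emph{Inf. Inference} 9. arXiv:1804.08841.

\bibitem[Pathak and Ma(2024)]{PM24}
Pathak, R. and Ma, C. (2024). On the design-dependent suboptimality of the Lasso.
arXiv:2402.00382.

\bibitem[Pisier(1981)]{Pisier81}
Pisier, G. (1981). Remarques sur un r\'esultat non publi\'e de B.~Maurey.
\emph{S\'eminaire d'Analyse Fonctionnelle 1980--1981}, \'Ecole Polytechnique.

\bibitem[She(2016)]{She16}
She, Y. (2016). On the finite-sample analysis of $\Theta$-estimators.
\emph{Electron. J. Stat.} 10.

\bibitem[Zhang(2010)]{Zhang10}
Zhang, T. (2010). Analysis of multi-stage convex relaxation for sparse
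regularization. \emph{J. Mach. Learn. Res.} 11, 1081--1107.

\bibitem[Zhang et~al.(2014)]{ZWJ14}
Zhang, Y., Wainwright, M.~J. and Jordan, M.~I. (2014). Lower bounds on the
performance of polynomial-time algorithms for sparse linear regression.
\emph{Proc. COLT}. arXiv:1402.1918.

\bibitem[Zhang et~al.(2017)]{ZWJ17}
Zhang, Y., Wainwright, M.~J. and Jordan, M.~I. (2017). Optimal prediction for
sparse linear models? Lower bounds for coordinate-separable M-estimators.
\emph{Electron. J. Stat.} 11. arXiv:1503.03188.
\end{thebibliography}

\end{document}
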